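\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\dfn}[1]{{\bf #1}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}

\title[Perfect rational Positivstellens\"atze]{Perfect rational Positivstellens\"atze: linear bounds and nonconvex sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Noncommutative rational function, free skew field, Positivstellensatz, free spectrahedron, realization}
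\subjclass[2020]{Primary 13J30, 16K40, 47L07; Secondary 15A22, 47A63}

\begin{document}

\begin{abstract}
We prove that a noncommutative rational expression which is positive semidefinite on a free spectrahedron has a sum of squares certificate whose weights lie in a space of dimension linear in the length of the expression. Earlier bounds were exponential. Singularities and operator coefficients are allowed. We then obtain perfect Positivstellens\"atze on a class of nonconvex sets, in which variables have spectra in prescribed unions of intervals and are coupled by arbitrary polynomials through slack variables. An example shows that such a theorem fails for general Archimedean sets.
\end{abstract}
\maketitle

\section{Introduction}

We study algebraic certificates for inequalities between noncommutative rational functions. On an Archimedean set described by polynomials, strict inequalities have sum of squares certificates, by Helton and McCullough \cite{HM} for polynomials and by Pascoe \cite{Pas} for rational expressions. A Positivstellensatz is called \emph{perfect} when it also certifies nonstrict inequalities. The model is the theorem of Helton, Klep and McCullough \cite{HKM} for polynomials on convex sets. Our aim is to make its rational version efficient, and to carry it beyond convex sets.

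A \dfn{rational expression} is built from complex scalars and self-adjoint letters $x_1,\dots,x_d$ by sums, products and inverses. A \dfn{point} of size $k$ is a $d$-tuple of self-adjoint $k\times k$ matrices. We write $\dom r$ for the set of points at which $r$ can be evaluated, and we only consider expressions for which this set is nonempty. Two expressions are \dfn{equivalent}, written $\equiv$, if they agree wherever both are defined. The equivalence classes form the \dfn{free skew field} $\F$, which has an involution fixing each $x_j$. A \dfn{matricial} expression is a matrix of expressions, and its \dfn{length} is the total number of occurrences of letters in it. For example, $(1+x_1x_2x_2x_1)^{-1}$ has length $4$.

A \dfn{pencil} is a matrix polynomial $R=\sum_{j=0}^dR_jx_j$, where $x_0=1$. We evaluate it as $R(X)=\sum R_j\otimes X_j$, where $X_0=I$. A \dfn{monic pencil} is a self-adjoint pencil with $R_0=I$. For a collection $\cP$ of self-adjoint matrix polynomials, we put
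$$\cD_\cP=\{X : p(X)\ge0\text{ for all }p\in\cP\}.$$
We write $T>0$ when $T$ is positive and invertible.

The following is known.

\begin{theorem}[Pascoe \cite{Pas}; Vol\v ci\v c \cite{Vol}; Jindal, Klep, Vol\v ci\v c \cite{JKV}]\label{known}
Let $L$ be a monic pencil and $r$ a square matricial rational expression. Then $r\ge0$ on $\cD_{\{L\}}\cap\dom r$ if and only if
$$r\equiv\sum_{\text{finite}}s_i^*s_i+\sum_{\text{finite}}t_j^*Lt_j$$
for some matricial rational expressions $s_i,t_j$.
\end{theorem}

Pascoe proved this for $r$ defined on all of $\cD_{\{L\}}$; see also \cite{KPV} for $L=1$. Vol\v ci\v c allowed singularities, and also treated a family of quadratic polynomials describing nonconvex sets. Jindal, Klep and Vol\v ci\v c repaired a gap in the pencil extension theorem of \cite{Vol}, and allowed operator coefficients in both $r$ and $L$. Their weights $s_i,t_j$ lie in the span of all products of $2\tau+1$ elements of a finite set containing the letters and the subexpressions of $r$. Here $\tau$ is a degree which doubles at each nested inversion. That span has dimension at least $d^{2\tau+1}$.

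We go further in two directions.

\emph{Linear bounds.} For an $m\times m$ expression of length $\ell$, the weights can be taken in an explicit space of dimension at most $\ell+m$, and they are defined wherever $r$ is. So positivity is decided by one semidefinite program of polynomial size, and it can be tested on matrices of size $(\ell+m)^2$. With operator coefficients as in \cite{JKV}, a space of dimension $\ell+1$ suffices. These results are in Section \ref{convex}.

\emph{Nonconvex sets.} In Section \ref{nonconvex} we show that positivity on a product of arbitrary free open sets reduces to positivity on the factors. We deduce a perfect rational Positivstellensatz for collections
$$\{p_1(x_1),\ \dots,\ p_d(x_d),\ L(y),\ F(x)+\Lambda(y)\},$$
where $F$ is any self-adjoint matrix polynomial and $\Lambda$ is linear, under a recession condition on $y$. Section \ref{failure} shows that the theorem fails if the coefficients of $\Lambda$ may depend on $x$.

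Both results rest on a short approximation argument, Lemma \ref{approx}, which replaces the extension theorems of \cite{Vol,JKV}. The surrounding scheme of separation followed by a GNS construction is that of \cite{HM,HKM}. Encoding inverses by relations which need only hold on one vector is the idea of \cite{Pas}, building on \cite{HKN}.

\section{The state space of a rational expression}

We use three standard facts.
\begin{enumerate}
\item[(F1)] An $n\times n$ pencil which is invertible over $\F$ is invertible on a dense open set of points of size $k$, for every $k\ge n$. This is \cite[Theorem 1.8]{DM} together with the Zariski density of self-adjoint tuples; see \cite[Proposition 2.4]{Vol}.
\item[(F2)] Every expression is defined on a dense open set of points of size $k$, for all large $k$; see \cite[Remark 2.5]{Vol}.
\item[(F3)] If a square pencil $A$ is invertible at a point $X$, then $A^{-1}$ is represented by an expression defined at $X$, with value $A(X)^{-1}$. (Apply Gaussian elimination to $A^*A$.)
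\end{enumerate}

A \dfn{free open set} is a nonempty set $\Omega$ of points which is open in each size and closed under direct sums and unitary conjugation. For a square matrix $f$ over $\F$, we say $f\ge0$ on $\Omega$ if $f(X)\ge0$ whenever $X\in\Omega$ and some representative of $f$ is defined at $X$. It is enough to check this on the common domain of finitely many expressions: pass to $X\oplus\dots\oplus X$ and use (F2) and continuity. Applying (F2) to inverses, we also see that an element of $\F$ which vanishes on $\Omega$ is zero. In particular, $f\ge0$ on $\Omega$ forces $f=f^*$.

Let $W\subseteq\F^{1\times m}$ be a complex subspace of finite dimension $N$ containing the constant rows $e_1,\dots,e_m$. Extend these to a basis $w_1,\dots,w_N$, and let $w$ be the $N\times m$ matrix with these rows. We call $W$ a \dfn{state space} if there is an $(N-m)\times N$ pencil $M=(B\ \ A)$, with $A$ square and invertible over $\F$, such that $Mw=0$. Thus
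$$w=\begin{pmatrix}I\\-A^{-1}B\end{pmatrix},$$
and this formula gives $w(X)$ whenever $A(X)$ is invertible. We call $M$ a \dfn{presentation}. It is \dfn{split} if each of its rows expresses a relation $x_jg=h$ with $g,h\in W$.

To produce a presentation, it is enough to find a pencil $(B\ \ A)$ with any number of rows which annihilates $w$ and for which $A$ has trivial right kernel over $\F$. One then selects $N-m$ rows. For example, the rows of polynomials of degree at most $\delta$ form a state space. So does the span of the rows of $I$ and $A_1^{-1}B_1$, for any pencils $A_1,B_1$ with $A_1$ invertible over $\F$. Indeed, write $\left(\begin{smallmatrix}I\\A_1^{-1}B_1\end{smallmatrix}\right)=Cw$ with $C$ constant and injective, and use the pencil $(-B_1\ \ A_1)C$.

The next construction is a form of the usual linearization, and is close to the set $\mathcal C_r$ of \cite{Pas}.

\begin{lemma}\label{state}
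Let $r$ be a matricial expression with $m$ columns and length $\ell$. There is a state space $W(r)$ of dimension at most $\ell+m$ which contains the rows of $r$ and has a split presentation. It is spanned by rows of expressions which are defined at every tuple of matrices or operators at which $r$ is defined.
\end{lemma}

\begin{proof}
For a scalar expression $a$ define $V(a)\subseteq\F$ recursively by $V(c)=\C$ for constants $c$, by $V(x_j)=\C+\C x_j$, and by
$$V(a+b)=V(a)+V(b),\qquad V(ab)=V(a)b+V(b),\qquad V(a^{-1})=V(a)a^{-1}.$$
By induction, $V(a)$ contains $1$ and $a$, and is spanned by expressions defined wherever $a$ is. Its dimension exceeds the length of $a$ by at most one. For this, note that the two summands share $1$ in the case of a sum, and share $b$ in the case of a product with $b\not\equiv0$.

Call a linear map $J:V(a)\to\F$ \emph{compatible} if $J(x_jg)=x_jJ(g)$ whenever $g$ and $x_jg$ lie in $V(a)$. We claim that then $J(g)=gJ(1)$ for all $g\in V(a)$. This is clear for constants and letters, and it passes to sums. For a product $ab$, induction gives the claim on $V(b)$, so $J(b)=bJ(1)$. The map $g\mapsto J(gb)$ is compatible on $V(a)$, so $J(gb)=gJ(b)=gbJ(1)$. For an inverse, the same argument gives $J(ga^{-1})=gJ(a^{-1})$ for $g\in V(a)$. Taking $g=a$ shows that $J(a^{-1})=a^{-1}J(1)$, which proves the claim.

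Put $W(r)=\sum_{i,b}V(r_{ib})e_b$. Only the presentation remains to be found. For each $j$, take a finite spanning set of the relations $x_jg=h$ with $g,h\in W(r)$, and let $(B\ \ A)$ have all these as its rows. Suppose $A\xi=0$ with $\xi\in\F^{N-m}$. Define $J:W(r)\to\F$ by sending $w_1,\dots,w_N$ to the entries of $\left(\begin{smallmatrix}0\\ \xi\end{smallmatrix}\right)$. Then $g\mapsto J(ge_b)$ is compatible on $V(r_{ib})$ and vanishes at $1$. By the claim, $J=0$, so $\xi=0$.
\end{proof}

If $r=r^*$ has its rows in a state space $W$, then $r=w^*Qw$ for a constant self-adjoint matrix $Q$. Indeed, write $I=C_1w$ and $r=C_2w$, and let $Q$ be the real part of $C_1^*C_2$.

For the rest of the section, fix a state space $W$ with presentation $M=(B\ \ A)$. The \dfn{components} of $\zeta\in\C^N\otimes\C^k$ are its $N$ blocks $\zeta_a\in\C^k$. The following is a quantitative case of the local-global principle for linear dependence; compare \cite{Vol2}.

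\begin{lemma}\label{generic}
For every $k\ge N^2$ there are a point $Y$ of size $k$, as close to $0$ as we like, and a vector $v$, such that $A(Y)$ is invertible and $\eta=w(Y)v$ has linearly independent components.
\end{lemma}

\begin{proof}
Let $g=c_0-c_1A^{-1}B$ be a nonzero element of $W$, where $c_0,c_1$ are constant rows. Choose $b$ with $ge_b^*\ne0$. The pencil
$$\begin{pmatrix}A&Be_b^*\\c_1&c_0e_b^*\end{pmatrix}$$
has size at most $N$ and Schur complement $ge_b^*$, so it is invertible over $\F$. By (F1), in every size at least $N$ there are points $Y'$ arbitrarily near $0$, and vectors $v'$, with $A(Y')$ invertible and $g(Y')v'\ne0$.

Now build $(Y,v)$ as a direct sum of $N$ such pairs, with sizes adding up to $k$. As long as the space $\{g\in W:g(Y)v=0\}$ is nonzero, we choose the next summand so as to lower its dimension. After $N$ steps it is zero.
\end{proof}

\begin{lemma}\label{approx}
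Let $X$ be a point of size $k\ge N^2$. Suppose that $M(X)\zeta=0$ and that $\zeta$ has linearly independent components. Then there are points $X^{(n)}\to X$ with $A(X^{(n)})$ invertible, and vectors $v^{(n)}$, such that $w(X^{(n)})v^{(n)}\to\zeta$.
\end{lemma}

\begin{proof}
Take $Y$ and $\eta$ of size $k$ from Lemma \ref{generic}, so that $M(Y)\eta=0$. Choose an invertible $T$ with $T\zeta_a=\eta_a$ for all $a$. For $0\le t\le1$ and $0\le j\le d$, put
$$H_j(t)=(1-t)X_j+tT^*Y_jT.$$
These matrices are self-adjoint, $H_0(t)>0$, and
$$\Big(\sum_jM_j\otimes H_j(t)\Big)\zeta=(1-t)M(X)\zeta+t(I\otimes T^*)M(Y)\eta=0.$$
The polynomial $\det\sum_jA_j\otimes H_j(t)$ does not vanish at $t=1$, so it is nonzero for all small $t>0$. Define
$$X_j(t)=H_0(t)^{-1/2}H_j(t)H_0(t)^{-1/2},\qquad\zeta(t)=(I\otimes H_0(t)^{1/2})\zeta.$$
Then $M(X(t))\zeta(t)=0$, and $A(X(t))$ is invertible for small $t>0$. Hence $\zeta(t)=w(X(t))v(t)$, where $v(t)$ consists of the first $m$ components of $\zeta(t)$. Let $t\to0$.
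\end{proof}

The device of homogenizing with a positive definite $H_0$ and then normalizing it away appears in \cite[Proposition 3.5]{Vol}. The point of the present proof is that, once $\zeta$ is fixed, the equation $M\zeta=0$ is linear in the homogeneous coordinates. A line segment therefore joins $X$ to a point of the domain.

\section{The convex positivstellensatz with linear bounds}\label{convex}

In this section the coefficients of the monic pencil $L$ may be bounded operators on any Hilbert space $\cK$. For a linear map $\Phi$ on $B(\cK)$ we write $\Phi(L)=\sum\Phi(L_j)x_j$. Recall that the completely positive maps $\Phi:B(\cK)\to B(\cH)$ with $\|\Phi(I)\|\le C$ form a compact set for pointwise weak-$*$ convergence \cite[Theorem 7.4]{Pau}.

\begin{theorem}\label{kyp}
Let $W$ be a state space of dimension $N$ with presentation $M=(B\ \ A)$. Let $Q$ be a self-adjoint $N\times N$ pencil, and put $r=w^*Qw$. The following are equivalent.
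\begin{enumerate}
\item $r(X)\ge0$ whenever $L(X)\ge0$ and $A(X)$ is invertible.
\item $r(X)\ge0$ whenever $X$ has size $N^2$, $L(X)>0$ and $A(X)$ is invertible.
\item There are a matrix $S\ge0$, a completely positive map $\Phi:B(\cK)\to M_N(\C)$ and a constant matrix $E$ such that
\begin{equation}\label{sdp}
Q=S+\Phi(L)+EM+M^*E^*.
\end{equation}
\item $r=w^*(S+\Phi(L))w$ for some $S$ and $\Phi$ as in (3).
\end{enumerate}
\end{theorem}

\begin{proof}
Since $Mw=0$, the implications (3)$\Rightarrow$(4)$\Rightarrow$(1)$\Rightarrow$(2) are immediate. Suppose (3) fails. Let $\cC$ be the convex cone of all right-hand sides of \eqref{sdp}, inside the real space of self-adjoint $N\times N$ pencils.

Take $Y$ and $\eta$ from Lemma \ref{generic} with $L(Y)\ge\frac12$, and put $\lambda_0(R)=\langle R(Y)\eta,\eta\rangle$. This functional vanishes on each $EM+M^*E^*$. The Gram matrix of the components of $\eta$ is at least $\delta I$ for some $\delta>0$, and $\Phi(L)(Y)\ge\frac12\Phi(I)\otimes I$. Hence
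\begin{equation}\label{coercive}
\lambda_0(S+\Phi(L))\ge\tfrac{\delta}{2}\tr(S+\Phi(I)).
\end{equation}
Along a convergent sequence in $\cC$, the matrices $S$ and $\Phi(I)$ therefore stay bounded. Pass to a subnet on which $S$ and $\Phi$ converge. The remaining terms then converge within the subspace $\{EM+M^*E^*\}$. So $\cC$ is closed.

Choose a functional $\lambda_1$ which is nonnegative on $\cC$ and negative at $Q$. Let $\lambda=\lambda_1+\varepsilon\lambda_0$, with $\varepsilon>0$ so small that $\lambda(Q)<0$. Then $\lambda$ vanishes on each $EM+M^*E^*$ and satisfies \eqref{coercive} with $\varepsilon\delta$ in place of $\delta$. Write $\lambda(R)=\sum_j\tr(R_jG_j)$ with $G_j$ self-adjoint. Then $G_0>0$. So there are a basis $\zeta_1,\dots,\zeta_N$ of $\C^N$ and self-adjoint matrices $X_1,\dots,X_d$ such that $\langle X_j\zeta_a,\zeta_b\rangle=(G_j)_{ab}$ for $0\le j\le d$. This says that
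$$\lambda(R)=\langle R(X)\zeta,\zeta\rangle.$$

Every vector of $\cK\otimes\C^N$ has the form $h=(V\otimes I)\zeta$ with $V:\C^N\to\cK$, and
$$\langle L(X)h,h\rangle=\lambda(V^*LV)\ge\tfrac{\varepsilon\delta}{2}\tr V^*V\ge\tfrac{\varepsilon\delta}{2}\|G_0\|^{-1}\|h\|^2.$$
Thus $L(X)>0$. Likewise $\operatorname{Re}\langle M(X)\zeta,(E^*\otimes I)\zeta\rangle=0$ for all $E$, so $M(X)\zeta=0$.

Pad $X$ and $\zeta$ with zeros to size $N^2$, which preserves both properties, and apply Lemma \ref{approx}. For large $n$ we have $L(X^{(n)})>0$, while
$$\langle r(X^{(n)})v^{(n)},v^{(n)}\rangle\longrightarrow\langle Q(X)\zeta,\zeta\rangle=\lambda(Q)<0.$$
So (2) fails.
\end{proof}

\begin{corollary}\label{linear}
Let $L$ be an $n\times n$ monic pencil and $r$ an $m\times m$ expression of length $\ell$. Put $N=\dim W(r)\le\ell+m$. Then $r\ge0$ on $\cD_{\{L\}}\cap\dom r$ if and only if
$$r\equiv s^*s+\sum_{j=1}^{nN}t_j^*Lt_j,$$
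where $s$ is $N\times m$, each $t_j$ is $n\times m$, and all their rows lie in $W(r)$. In particular, the weights are defined wherever $r$ is.
\end{corollary}

\begin{proof}
Sufficiency is clear. If $r\ge0$ on $\cD_{\{L\}}\cap\dom r$, then $r\ge0$ on the free open set $\{L>0\}$. So $r=w^*Qw$ with $Q$ self-adjoint, and condition (2) of Theorem \ref{kyp} holds. By Choi's theorem, $\Phi(L)=\sum_{j=1}^{nN}V_j^*LV_j$. Take $s=S^{1/2}w$ and $t_j=V_jw$.
\end{proof}

\begin{corollary}\label{operator}
Let $r=\sum_iC_i\otimes r_i$, where $C_i\in B(\cH)$ and the $r_i$ are finitely many scalar expressions of total length $\ell$. There is a column $w$ of $N\le\ell+1$ expressions, depending only on the $r_i$ and defined wherever they all are, with the following property. For every monic operator pencil $L$, we have $r\ge0$ on $\cD_{\{L\}}\cap\bigcap_i\dom r_i$ if and only if
$$r=(I\otimes w)^*(S+\Phi(L))(I\otimes w)$$
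for some positive $S\in B(\cH\otimes\C^N)$ and completely positive $\Phi:B(\cK)\to B(\cH\otimes\C^N)$.
\end{corollary}

\begin{proof}
Let $W\subseteq\F$ be the state space which Lemma \ref{state} assigns to the column $(r_i)$. Sufficiency is clear, so assume $r$ is positive. Let $\cG\subseteq\cH$ be a finite-dimensional subspace. The compression of $r$ to $\cG$ has its rows in $W^{1\times\dim\cG}$, which is a state space presented by a direct sum of copies of $M$. Theorem \ref{kyp} gives a certificate $S_\cG,\Phi_\cG$ for this compression, and we extend it by zero.

Fix $Y,v,\eta$ for $W$ as in Lemma \ref{generic} with $L(Y)\ge\frac12$, and let $\delta$ be as in \eqref{coercive}. Write the positive operator $S_\cG+\Phi_\cG(I)$ as an $N\times N$ block matrix $(T_{ab})$. For $h\in\cG$,
$$\|r(Y)\|\,\|v\|^2\|h\|^2\ge\tfrac12\sum_{a,b}\langle T_{ba}h,h\rangle\langle\eta_a,\eta_b\rangle\ge\tfrac\delta2\sum_a\langle T_{aa}h,h\rangle.$$
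So $S_\cG$ and $\Phi_\cG(I)$ are bounded independently of $\cG$, and a subnet of $(S_\cG,\Phi_\cG)$ converges weak-$*$ as $\cG$ increases. All the certificate identities take place in $B(\cH)\otimes U$ for one finite-dimensional $U\subseteq\F$. Comparing coefficients in a basis of $U$, we see that they pass to the limit.
\end{proof}

The passage from matrix to operator coefficients by compactness follows \cite{JKV}; the bound on $N$ is what is new. Condition \eqref{sdp} is a free analogue of the Kalman--Yakubovich--Popov lemma. For $n\times n$ pencils $L$, it is a semidefinite program with blocks of sizes $N$ and $nN$ and with $(d+1)N^2$ real equations. Taking $W$ to be the polynomials of degree at most $\delta$ recovers the optimal degree bound of \cite{HKM} for polynomials of degree at most $2\delta+1$. One may equally take $W$ from a minimal realization of $r$. Finally, Corollary \ref{linear} yields the certificate of \cite[Theorem 3.1]{Pas}, since its weights are defined at every operator tuple at which $r$ is.

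\section{The nonconvex perfect rational positivstellensatz}\label{nonconvex}

We now use two tuples of letters, $x$ and $y$, and $\F$ denotes the free skew field in both. Let $L(y)$ be a monic matrix pencil, and let
$$P(x,y)=F(x)+\Lambda(y).$$
Here $F$ is any self-adjoint matrix polynomial, and $\Lambda=\sum\Lambda_jy_j$ with $\Lambda_j$ constant and self-adjoint. We assume the \dfn{recession condition}: there is a real vector $c$ with
\begin{equation}\label{recession}
\Lambda(c)>0\qquad\text{and}\qquad L(c)\ge I.
\end{equation}
The constraint $P$ may also be omitted. In that case there is no condition, and one reads $c=0$ and $\deg F=0$ below.

\begin{theorem}\label{separation}
Partition $x$ into blocks $x^1,\dots,x^\nu$, and let $\Omega_i$ be any free open set in the letters $x^i$. Put
$$\Omega=\{(X,Y):X^i\in\Omega_i\text{ for all }i,\ L(Y)>0,\ P(X,Y)>0\}.$$
A square matricial expression $r$ satisfies $r\ge0$ on $\Omega$ if and only if
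\begin{equation}\label{sepcert}
r\equiv s^*s+\sum_{\text{finite}}t_j^*Lt_j+\sum_{\text{finite}}u_j^*Pu_j+\sum_{i=1}^\nu\xi_i^*f_i\xi_i,
\end{equation}
where $f_i$ is a matricial expression in the letters $x^i$ alone, and $f_i\ge0$ on $\Omega_i$. The weights $s,t_j,u_j,\xi_i$ can be chosen to be defined wherever $r$ is. If $x^i$ is a single letter, then $f_i$ can be chosen to be a matrix polynomial.
\end{theorem}

\begin{proof}
By \eqref{recession}, $\Omega$ is nonempty, so it is a free open set. Sufficiency is clear. Assume $r\ge0$ on $\Omega$.

\emph{The cone.} Let $W_0=W(r)$, with basis matrix $w_0$ and split presentation $M$. Write $r=w_0^*Qw_0$ with $Q$ constant and self-adjoint. Let $W$ be the span of all $\mu g$, where $g\in W_0$ and $\mu$ is a word in $x$ of length at most $\deg F$. Let $w$ be a matrix whose rows $w_a$ form a basis of $W$.

Let $\F_i\subseteq\F$ be the free skew field in the letters $x^i$. Write
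$$w=R_i\xi_i,$$
where $R_i$ is a matrix over $\F_i$ and the rows of $\xi_i$ are left linearly independent over $\F_i$. In general, take for $\xi_i$ a maximal independent set of rows of $w$. If $x^i$ is a single letter, take instead a basis of the left $\C[x^i]$-module generated by $W$. This module is finitely generated and torsion free, hence free, and then $R_i$ is polynomial. In either case $\xi_i$ is defined wherever $r$ is. Fix expressions for the entries of $R_i$.

Let $\mathcal E$ be the complex span of the matrices $h^*g$ with $g,h\in W$ and $h^*y_jg$ with $g,h\in W_0$. Let $\cC\subseteq\mathcal E$ consist of all
\begin{equation}\label{cone}
w^*Sw+w_0^*\big(\Phi(L)+\Psi(P)\big)w_0+\sum_i\xi_i^*f_i\xi_i.
\end{equation}
Here $S\ge0$, the maps $\Phi,\Psi$ are completely positive maps between matrix algebras, and $f_i=R_i^*T_iR_i$ for a constant self-adjoint $T_i$, with $f_i\ge0$ on $\Omega_i$. By Choi's theorem, elements of $\cC$ have the form \eqref{sepcert}. We must show that $r\in\cC$.

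The parameters $(S,\Phi,\Psi,f_1,\dots,f_\nu)$ range over a closed convex cone in a finite-dimensional space, and \eqref{cone} is linear in them. Suppose \eqref{cone} vanishes. In the form \eqref{sepcert}, every term is positive semidefinite on $\Omega$, so every term vanishes. Since $L>0$ and $P>0$ on $\Omega$, we get $s=0$, $t_j=0$, $u_j=0$ and $f_i\xi_i=0$. By the independence of the rows of $w$, $w_0$ and $\xi_i$, all the parameters vanish. It follows that $\cC$ is closed and contains no line.

Suppose $r\notin\cC$. Then there is a linear functional $\lambda$ on $\mathcal E$, real on self-adjoint elements, with $\lambda>0$ on $\cC\setminus\{0\}$ and $\lambda(r)<0$. Give $W$ the inner product $\langle g,h\rangle=\lambda(h^*g)$. Its Gram matrix $G=(\langle w_a,w_b\rangle)_{a,b}$ satisfies $\tr(TG)=\lambda(w^*Tw)$ for constant $T$.

\emph{The matrices $X$.} Let $\Gamma_i$ be the set of Gram matrices of the components of vectors $R_i(X^i)\theta$, where $X^i\in\Omega_i\cap\dom R_i$ and $\theta$ is arbitrary. Taking direct sums shows that $\Gamma_i$ is a convex cone. We claim that $G\in\Gamma_i$.

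Otherwise $G$ and $\Gamma_i$ can be properly separated \cite[Theorem 11.3]{Roc}. That is, there is a self-adjoint $T$ such that $\tr(T\,\cdot)$ is nonnegative on $\Gamma_i$, nonpositive at $G$, and not identically zero on $\Gamma_i\cup\{G\}$. The first property says that $f=R_i^*TR_i\ge0$ on $\Omega_i$, so $\xi_i^*f\xi_i\in\cC$. Since $\lambda(\xi_i^*f\xi_i)=\tr(TG)\le0$, we get $\xi_i^*f\xi_i=0$, and hence $f=0$. But then $\tr(T\,\cdot)$ vanishes on $\Gamma_i\cup\{G\}$, a contradiction.

So there are $X^i\in\Omega_i\cap\dom R_i$ and $\theta$ such that $J_iw_a=(R_i(X^i)\theta)_a$ defines an isometry $J_i$ on $W$. Let $x_j$ belong to the $i$th block, and suppose that $g=\alpha w$ and $x_jg=\beta w$ for constant rows $\alpha,\beta$. Then $(x_j\alpha-\beta)R_i\xi_i=0$, so $(x_j\alpha-\beta)R_i=0$. Therefore $X_jJ_ig=J_i(x_jg)$.

Replace each $X^i$ by a direct sum of copies of itself, and conjugate by a unitary. In this way we may assume that all the $X^i\in\Omega_i$ act on one Hilbert space $\cH\supseteq W$, of finite dimension at least $(\dim W_0)^2$, and that
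\begin{equation}\label{shift}
X_jg=x_jg\qquad\text{whenever }g,\,x_jg\in W.
\end{equation}

\emph{The matrices $Y$.} Define self-adjoint operators $Y^0_j$ on $W_0$ by $\langle Y_j^0g,h\rangle=\lambda(h^*y_jg)$. For $\rho>0$ put
$$Y_j=Y_j^0\oplus\rho c_jI\qquad\text{on }\cH=W_0\oplus W_0^\perp.$$
Then
\begin{equation}\label{yshift}
Y_jg=y_jg\qquad\text{whenever }g,\,y_jg\in W_0.
\end{equation}
Regard a nonzero matrix $t$ with rows in $W_0$ as a vector with components in $W_0$. We have $\langle L(Y^0)t,t\rangle=\lambda(t^*Lt)>0$. Also $L(\rho c)\ge I$ by \eqref{recession}. Hence $L(Y)>0$.

By \eqref{shift}, $\mu(X)g=\mu g$ for $g\in W_0$ and words $\mu$ of length at most $\deg F$. So for every nonzero $u$ with rows in $W_0$,
$$\langle P(X,Y)u,u\rangle=\lambda(u^*Pu)>0.$$
Moreover, $P(X,Y)=P(X,Y^0\oplus0)+\rho\,\Lambda(c)\otimes\Pi$, where $\Pi$ is the projection onto $W_0^\perp$. Since $\Lambda(c)>0$, a Schur complement shows that $P(X,Y)>0$ for large $\rho$. Fix such a $\rho$, so that $(X,Y)\in\Omega$.

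\emph{The contradiction.} Let $\zeta$ be the vector whose components are the rows of $w_0$, regarded as elements of $\cH$. They are linearly independent. Since $M$ is split, \eqref{shift} and \eqref{yshift} give $M(X,Y)\zeta=0$. Apply Lemma \ref{approx} to $W_0$. The approximating points eventually lie in $\Omega$, where $r\ge0$. In the limit we obtain
$$0\le\langle(Q\otimes I)\zeta,\zeta\rangle=\lambda(r)<0,$$
which is absurd.
\end{proof}

To remove the $f_i$ from \eqref{sepcert} we need a fact in one variable. It is a routine consequence of classical results; for finer statements see \cite{Zal,JZ}.

\begin{lemma}\label{onevar}
Let $p\in\R[t]$ be positive somewhere and have only simple real zeros. Let $f$ be a matrix polynomial with $f(t)\ge0$ whenever $p(t)>0$. Then $f=a^*a+p\,b^*b$, where $a$ and $b$ are matrices over $\C(t)$ with no poles in $\{t\in\R:p(t)\ge0\}$.
\end{lemma}

\begin{proof}
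The set $\{p\ge0\}$ is the closure of $\{p>0\}$. Diagonalize $f$ by a congruence over $\C(t)$ and clear denominators on the diagonal. Each nonzero diagonal entry is then a real polynomial $\phi$ which is nonnegative on $\{p\ge0\}$. Let $\Sigma$ be the set of sums of squares in $\R[t]$. By the Krivine--Stengle theorem \cite{Ste}, $\sigma\phi=\phi^{2n}+\sigma'$ for some $n$ and some $\sigma,\sigma'\in\Sigma+p\Sigma$. The right side is positive somewhere, so $\sigma\ne0$. Thus $\phi=\sigma(\phi^{2n}+\sigma')/\sigma^2$, and the numerator lies in $\Sigma+p\Sigma$. This gives $f=a^*a+p\,b^*b$ over $\C(t)$.

Now let $p(t_0)\ge0$, and let $t\to t_0$ within $\{p>0\}$. Both $\|a\|^2$ and $p\|b\|^2$ are at most $\|f\|$, and $p$ vanishes at $t_0$ to order at most one. So $a=O(1)$ and $b=O(|t-t_0|^{-1/2})$. Neither can have a pole at $t_0$.
\end{proof}

\begin{theorem}\label{perfect}
Let $p_1,\dots,p_d\in\R[t]$ each be positive somewhere and have only simple real zeros. With $L$, $F$ and $\Lambda$ as above, let
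$$\cP=\{p_1(x_1),\ \dots,\ p_d(x_d),\ L(y),\ F(x)+\Lambda(y)\}.$$
A square matricial rational expression $r$ satisfies $r\ge0$ on $\cD_\cP\cap\dom r$ if and only if
\begin{equation}\label{qm}
r\equiv\sum_{\text{finite}}s_i^*s_i+\sum_{\text{finite}}t_j^*q_jt_j,
\end{equation}
where $q_j\in\cP$ and the $s_i,t_j$ are matricial rational expressions defined on all of $\cD_\cP\cap\dom r$.
\end{theorem}

\begin{proof}
Sufficiency is clear. For necessity, apply Theorem \ref{separation} with one letter in each block and $\Omega_i=\{p_i(X_i)>0\}$. The resulting $f_i$ are matrix polynomials, so Lemma \ref{onevar} gives $f_i=a_i^*a_i+p_ib_i^*b_i$. If $p_i(X_i)\ge0$, then the spectrum of $X_i$ lies in $\{p_i\ge0\}$, so $a_i$ and $b_i$ are defined at $X_i$. Substitute into \eqref{sepcert}.
\end{proof}

Theorem \ref{perfect} contains Theorem \ref{known} as the case with no letters $x$ and no constraint $P$. It allows the spectrum of each $x_i$ to be confined to any finite union of nondegenerate closed intervals, bounded or not. For instance, it applies to
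$$(x_i^2-1)(4-x_i^2)\ge0\quad(i=1,2),\qquad-y\le x_1x_2x_1-x_2^3\le y,$$
which describes a disconnected, unbounded set.

Theorem \ref{separation} can also be iterated. Consider the collections $\cP$ which are strictly positive at some point and for which positivity on the set of such points always implies an identity \eqref{qm}. This class is closed under unions in disjoint sets of letters. It is also closed under adjoining a constraint $F(x)+\Lambda(y)$ in new letters $y$, with $\Lambda(c)>0$ for some $c$.

Gluing representations along a common subspace, as in \eqref{shift}, is familiar from the theory of free products; compare \cite{Boc}. Fej\'er--Riesz factorization on free products is studied in \cite{JKM,JKLM}. We have not compared \cite{JKLM} with our results in detail, and we claim no priority for the special case of Theorem \ref{separation} in which $r$ is a polynomial and $P$ is omitted.

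\section{The failure of a general perfect positivstellensatz}\label{failure}

One might hope that weights with arbitrary singularities would remove the strictness hypothesis from the Archimedean theorems of \cite{HM,Pas}. They do not. Here $x$ and $y$ are single letters.

\begin{proposition}
Let $\cP=\{x-1,\ 9-x^2,\ 1-y^2,\ xy+yx\}$. Every element of $\cP$ is positive at $(2,\frac12)$, and $Y\ge0$ for every pair of self-adjoint matrices or bounded operators satisfying the constraints $\cP$. However, $y$ has no representation \eqref{qm}, whatever the domains of the weights.
\end{proposition}

\begin{proof}
If $X\ge1$, then $Y=\int_0^\infty e^{-\sigma X}(XY+YX)e^{-\sigma X}\,d\sigma$. This gives the positivity of $Y$.

Suppose $y$ has a representation \eqref{qm}. We may take all the weights to be scalar. Let $u_1,\dots,u_n$ be the weights of $xy+yx$. By (F2), for some $k>n$ there is a point $(X,Y_1)$ of size $k$ in the domain of all the weights such that $1<X<3$, the spectrum of $X$ is simple, and $Z_1=XY_1+Y_1X>0$. Choose a cyclic vector $v$ for $X$, so small that $vv^*<Z_1$. The matrix
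$$Y_0=\int_0^\infty e^{-\sigma X}vv^*e^{-\sigma X}\,d\sigma$$
is invertible by cyclicity, and $XY_0+Y_0X=vv^*$. Put $Y(t)=tY_0+t^2(Y_1-Y_0)$, so that
$$Z(t):=XY(t)+Y(t)X=t\,vv^*+t^2(Z_1-vv^*).$$
Since $Y(1)=Y_1$, every weight evaluated at $(X,Y(t))$ is a rational matrix function of $t$.

As $t\downarrow0$, all terms of \eqref{qm} are positive semidefinite and their sum $Y(t)$ is $O(t)$. So each term is $O(t)$. The matrices $I$, $X-1$, $9-X^2$ and $1-Y(t)^2$ are bounded below by a positive constant. Their weights are therefore $O(t^{1/2})$, and being rational, they are $O(t)$. These terms thus contribute $O(t^2)$. Next, $Z(t)\ge\gamma t^2I$ for some $\gamma>0$. Hence $u_i(t)=O(t^{-1/2})$, and $u_i$ has no pole at $0$. Dividing \eqref{qm} by $t$ and letting $t\to0$ gives
$$Y_0=\sum_{i=1}^nu_i(0)^*vv^*u_i(0).$$
The right side has rank at most $n<k$, while $Y_0$ is invertible.
\end{proof}

The same conclusion holds a fortiori for $\{x-1,\ xy+yx\}$. There the second constraint is linear in $y$, and is strictly positive at $y=1$ whenever $x\ge1$. So the coefficients of $\Lambda$ in Theorem \ref{perfect} cannot be allowed to depend on $x$. We do not know a characterization of the collections $\cP$ which have a perfect rational Positivstellensatz.

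\end{document}
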